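\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\Res}{\operatorname{Res}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\bff}{{\boldsymbol{f}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{A converse of the Euler--Jacobi theorem on threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

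\begin{abstract}
The Euler--Jacobi theorem gives linear relations among the residues of a system of equations with no zeros at infinity. Its general form concerns a section of a vector bundle of rank $n$ on a smooth projective $n$-fold $X$. Griffiths and Harris proved in 1978, using Serre's construction in codimension two, that on a surface every such relation comes from a bundle. We solve the problem in dimension three. A finite local complete intersection $Z$ with prescribed residues is cut out by a section of a rank three bundle with determinant $L$ if and only if two conditions hold: the Euler--Jacobi relations for $K_X\otimes L$, and an explicit parity condition. In every dimension, we show that the relations alone suffice after blowing up finitely many points outside $Z$. We give applications to arbitrary systems of three Laurent polynomials, to Cayley--Bacharach schemes, and to the diagonal property of abelian threefolds.
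\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Some history and the problem}

If a complex polynomial $f$ of degree $k$ has simple roots $\xi_1,\dots,\xi_k$, Euler's identity says that
\[
\sum_{i=1}^k\frac{h(\xi_i)}{f'(\xi_i)}=0\qquad\text{whenever }\deg h\le k-2 .
\]
The identity can also be read backwards. Suppose that $k$ distinct points carry nonzero weights $\lambda_i$ with $\sum_i\lambda_ih(\xi_i)=0$ for all such $h$. By the Vandermonde determinant these weights are unique up to a common factor, so $\lambda_i=1/f'(\xi_i)$ for a polynomial $f$ with exactly these roots. In one variable, the relation produces the equation.

Jacobi \cite{Jacobi} extended the identity to two variables. The version for Laurent polynomials $\bff=(f_1,\dots,f_n)$ on the torus $T=(\C^*)^n$ is due to Khovanskii \cite{Kho} and to Cattani and Dickenstein \cite{CD}. It involves the global residue
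\[
\Res^T_\bff(h)=\sum_{\xi\in V_T(\bff)}\Res_\xi\Big(\frac{h}{f_1\cdots f_n}\,\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_n}{t_n}\Big)
\]
and the Minkowski sum $P$ of the Newton polytopes. If the system has no zeros at infinity in the toric variety $X_P$, then $\Res^T_\bff(h)=0$ for every $h$ supported in the interior $P^\circ$.

D'Andrea and Dickenstein \cite{DD} asked whether this vanishing is equivalent to the absence of zeros at infinity. They proved that it is when the polytopes are indecomposable, $V_T(\bff)\ne\emptyset$, and the zeros in $X_P$ are finite in number and lie in its simplicial part. They also showed that the equivalence fails for a system in three variables \cite[Example 1.2]{DD}.

In their theorem the equations and their homogenizations are given. We consider the converse in which only the relation is given: \emph{does every Euler--Jacobi relation come from a system with no zeros at infinity?} For this question a system has to be understood, following Griffiths and Harris \cite{GH}, as a section of a vector bundle.

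Let $X$ be a smooth connected complex projective variety of dimension $n\ge2$, with canonical bundle $K_X$. Let $E$ be a vector bundle of rank $n$, and $s$ a section with finite zero scheme $Z$. The sum of the local residues is a linear form $\Res_s$ on $H^0(Z,(K_X\otimes\det E)|_Z)$; see Section~\ref{ssec:res}. The classical case is that of a direct sum of line bundles.

\begin{definition}\label{def:weight}
Let $L$ be a line bundle on $X$ and $Z\subset X$ a finite local complete intersection subscheme, of degree (length) $\deg Z$. A \emph{weight} on $Z$ is a linear form $\lambda$ on $H^0(Z,(K_X\otimes L)|_Z)$ whose kernel contains no nonzero $\cO_Z$-submodule.

The pair $(Z,\lambda)$ \emph{satisfies the Euler--Jacobi relations} if $\lambda(\omega|_Z)=0$ for all $\omega\in H^0(X,K_X\otimes L)$.

It is \emph{realizable} if there are a vector bundle $E$ of rank $n$, an isomorphism $\det E\cong L$, and a section $s$ of $E$ with zero scheme $Z$, such that $\Res_s=\lambda$.
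\end{definition}

For reduced $Z$, a weight amounts to a nonzero coefficient at each point. The general form of the Euler--Jacobi theorem is the following.

\begin{theorem}[Residue theorem; \cite{GH}, {\cite[Chapter 5]{PAG}}]\label{thm:residue}
Every realizable pair satisfies the Euler--Jacobi relations.
\end{theorem}

Griffiths and Harris proved the converse for surfaces \cite[Proposition 1.33]{GH}; see \cite{Cat} for nonreduced $Z$. This converse is the first step of Reider's method \cite{Reider}. Its proof is Serre's construction of $E$ as an extension of a twisted ideal sheaf by a line bundle, which is available only in codimension two.

To our knowledge, no converse on general projective varieties of dimension $n\ge3$ was known. The closest results are these.
\begin{itemize}
\item Okonek \cite{Okonek}, Walter \cite{Walter}, and Eisenbud, Popescu and Walter \cite{EPW} describe subcanonical subschemes of codimension three by Pfaffians, or by pairs of Lagrangian subbundles, with no control on the ranks of the bundles. In particular, \cite[Theorem 7.2]{EPW} gives Pfaffian resolutions of finite Gorenstein subschemes of $\P^3$, subject to a parity condition.
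\item Kreuzer \cite{Kreuzer} relates bundles and the Cayley--Bacharach property to the characterization of complete intersections in projective space.
\item Pragacz, Srinivas and Pati \cite{PSP} and Debarre \cite{Debarre} study the case of a single point, and give examples and obstructions.
\item On affine varieties, where there are no Euler--Jacobi relations, finite zero schemes are governed by the work of Murthy \cite{Murthy}.
\end{itemize}
For extensions of Theorem~\ref{thm:residue} itself, see \cite{EL}.

\subsection{The converse of the residue theorem and its consequences}

The statement for surfaces does not carry over unchanged.

\begin{example}\label{ex:three}
Take $X=\P^3$ and $L=\cO(4)$, so that $K_X\otimes L$ is trivial. Three distinct points with weights $1,1,-2$ satisfy the only Euler--Jacobi relation. A bundle realizing them would have $c_1=4$ and $c_3=3$. This contradicts Schwarzenberger's congruence $c_3\equiv c_1c_2\pmod 2$.
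\end{example}

Our main result says that this parity is the only further obstruction, on every threefold.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth projective threefold, and let $L$, $Z$, $\lambda$ be as in Definition~\ref{def:weight}. The following are equivalent:
\begin{enumerate}
\item[i)] $(Z,\lambda)$ is realizable.
\item[ii)] $(Z,\lambda)$ satisfies the Euler--Jacobi relations, and either $\deg Z$ is even or $K_X\otimes L$ has odd degree on some curve in $X$.
\end{enumerate}
\end{theorem}

Our second result holds in all dimensions and has no numerical condition.

\begin{theorem}\label{thm:blowup}
Let $X$ have any dimension $n\ge2$. The following are equivalent:
\begin{enumerate}
\item[i)] $(Z,\lambda)$ satisfies the Euler--Jacobi relations.
\item[ii)] There is a blow-up $\pi:\widetilde X\to X$ of finitely many distinct points outside $Z$, with exceptional divisor $\Xi$, such that $(Z,\lambda)$ is realizable on $\widetilde X$ for the line bundle $(\pi^*L)(\Xi)$.
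\end{enumerate}
\end{theorem}

For $n\ge4$ we do not determine when the blow-up can be avoided; see Section~\ref{sec:open}.

We now return to Laurent polynomials. Let $P\subset\R^3$ be a three-dimensional lattice polytope. Take a smooth projective toric variety whose fan refines the normal fan of $P$, and let $X'_P$ be its blow-up along an invariant curve. Let $L_P$ be the line bundle on $X'_P$ defined by $P$, with its standard trivialization on $T$.

\begin{corollary}\label{cor:toric}
Let $f_1,f_2,f_3$ be any Laurent polynomials in three variables such that $V_T(\bff)$ is finite. The following are equivalent:
\begin{enumerate}
\item[i)] $\Res^T_\bff(h)=0$ for every $h$ supported in $P^\circ$.
\item[ii)] There are a rank three bundle on $X'_P$ with determinant $L_P$ and a section of it with no zeros in $X'_P\setminus T$, whose restriction to $T$ is a system of three Laurent polynomials with the same ideal and the same global residue as $\bff$.
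\end{enumerate}
\end{corollary}

Nothing is assumed here about the Newton polytopes of the $f_i$ or about their zeros at infinity. Thus, in three variables, the toric Euler--Jacobi vanishing is always explained by the absence of zeros at infinity, once we allow other generators of the ideal and homogenize by a vector bundle.

Recall that $Z$ has the \emph{Cayley--Bacharach property} for a line bundle if every section that vanishes on a subscheme of $Z$ of degree $\deg Z-1$ vanishes on $Z$.

\begin{corollary}\label{cor:CB}
Let $Z$ be a finite local complete intersection in a smooth projective threefold $X$.
\begin{enumerate}
\item $Z$ is the zero scheme of a section of a rank three bundle with determinant $L$ if and only if it has the Cayley--Bacharach property for $K_X\otimes L$, and either $\deg Z$ is even or $K_X\otimes L$ has odd degree on some curve.
\item $Z$ is the zero scheme of a section of some rank three bundle if and only if $\deg Z$ is even or some divisor and some curve in $X$ have odd intersection number.
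\end{enumerate}
\end{corollary}

For a single point, this determines which threefolds have the point properties studied in \cite{PSP}. A variety has the \emph{diagonal property} if the diagonal of $X\times X$ is the zero scheme of a section of a bundle of rank $\dim X$. Jacobians have this property, and Debarre \cite{Debarre} found obstructions for non-principal polarizations.

\begin{corollary}\label{cor:abelian}
An abelian threefold has the diagonal property if and only if some divisor and some curve in it have odd intersection number. This holds if it has a polarization of odd degree. If the Picard number is one, such a polarization is also necessary.
\end{corollary}

The paper is organized as follows. Section~\ref{sec:basics} collects standard facts. In Section~\ref{sec:link} we use the Euler--Jacobi relations to construct a section with too many zeros and too large a determinant. Both excesses are recorded by one smooth divisor $D$. To remove them on a threefold we need a Lagrangian subbundle on the surface $D$, which we construct in Section~\ref{sec:lagr} at the price of raising the rank from three to seven. Section~\ref{sec:reduction} brings the rank back to three. The results above are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:open} lists some questions.

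\section{Basics on residues and vector bundles}\label{sec:basics}

We fix a very ample line bundle $\cO_X(1)$. We write $F(d)$ for twists, $F^\vee$ for duals, and $F|_x$ for the fiber at a point. A \emph{subbundle} is a subsheaf of a vector bundle with locally free quotient.

\subsection{Local residues and duality}\label{ssec:res}

Let $s$ be a section of a rank $n$ bundle $E$ with an isolated zero at $z$. In a local frame, write $s=\sum_i s_ie_i$. For a local section $\omega=\omega_0\otimes(e_1\wedge\dots\wedge e_n)$ of $K_X\otimes\det E$, set
\[
\Res_{s,z}(\omega)=\Res_z\Big(\frac{\omega_0}{s_1\cdots s_n}\Big),
\]
the Grothendieck residue. It does not depend on the frame, and it depends only on the restriction of $\omega$ to the zero scheme $Y$ of $s$. When $Y$ is finite we put $\Res_s=\sum_{z\in Y}\Res_{s,z}$.

Local duality says that, if $L_1\otimes L_2=K_X\otimes\det E$, the pairing
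\begin{equation}\label{eq:duality}
H^0(Y,L_1|_Y)\times H^0(Y,L_2|_Y)\to\C,\qquad (g,\omega)\mapsto\Res_s(g\omega),
\end{equation}
is perfect. In particular $\Res_s$ is a weight. All this can be found in \cite[Chapter~5]{PAG}.

\subsection{General sections}

We use the following form of Bertini's theorem.

\begin{lemma}\label{lem:bertini}
Let $V$ be a vector bundle on a smooth variety $U$, generated by a finite-dimensional space $\Gamma$ of sections. Let $v_0$ be a section, and $\Sigma$ a smooth locally closed subvariety of the total space of $V$. For general $v\in\Gamma$, the section $v_0+v$ is transversal to $\Sigma$. In particular it misses $\Sigma$ if the codimension of $\Sigma$ exceeds $\dim U$.
\end{lemma}

\begin{proof}
The map $U\times\Gamma\to V$, $(x,v)\mapsto v_0(x)+v(x)$, is smooth. Apply generic smoothness to the projection from the preimage of $\Sigma$ to $\Gamma$.
\end{proof}

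\subsection{Elementary transformations}

Let $D\subset X$ be a smooth divisor, $F$ a vector bundle on $X$, and $q:F\to Q$ a surjection onto a vector bundle of rank $k$ on $D$. Then $F'=\ker q$ is a vector bundle that agrees with $F$ outside $D$, and $\det F'=(\det F)(-kD)$. A section $s$ of $F$ with $q(s)=0$ is a section of $F'$. It does not vanish in $F'$ at any point where it does not vanish in $F$. The next lemma shows how a zero can disappear.

\begin{lemma}\label{lem:elem}
Let $x_1,\dots,x_n$ be local coordinates centered at $w\in D$, with $D=\{x_n=0\}$. Suppose that $q(s)=0$, that $s=\sum_i x_ie_i$ for local sections $e_i$ of $F$, and that $q(e_n)$ does not vanish at $w$. Then $s$, as a section of $F'$, does not vanish at $w$.
\end{lemma}

\begin{proof}
Choose a local linear form $\mu:F\to\cO_X$ with $\mu(e_n)(w)=1$ whose restriction to $D$ factors through $q$. Then $\mu/x_n$ is a regular linear form on $F'$. Its value on $s$ at $w$ is $\partial\mu(s)/\partial x_n\,(w)=\mu(e_n)(w)=1$.
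\end{proof}

\subsection{Chern classes modulo two}

\begin{lemma}\label{lem:chern}
Let $X$ be a threefold.
\begin{enumerate}
\item Every vector bundle $E$ satisfies $c_3(E)\equiv c_2(E)\cdot(K_X+c_1(E))\pmod 2$.
\item For every integral curve $\gamma\subset X$ there is a rank three bundle $G$ with $c_2(G)\equiv[\gamma]\pmod 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $E$ has rank $r$, the Riemann--Roch theorem gives
\[
\chi(E)-\chi(\det E)-(r-1)\chi(\cO_X)=\tfrac12\,(c_3-c_1c_2+K_Xc_2).
\]

(2) Choose a surjection $\cO_X(-a)^{\oplus r}\to\cI_\gamma$ with $a$ even and $r\ge4$. Its kernel $G$ is locally free because $\gamma$ is Cohen--Macaulay, and $c_2(G)\equiv c_2(\cO_\gamma)=-[\gamma]$ modulo $2$. While the rank of $G$ exceeds three, a general map $\cO_X(-m)\to G$ with $m$ large and even is nowhere zero. Replacing $G$ by its cokernel lowers the rank and preserves the Chern classes modulo $2$.
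\end{proof}

\section{Completing \texorpdfstring{$Z$}{Z} to a zero scheme}\label{sec:link}

In this section $n\ge2$ is arbitrary. The following linkage argument, in the spirit of \cite{PS}, is the only place where the Euler--Jacobi relations enter our constructions.

\begin{proposition}\label{prop:link}
Assume that $(Z,\lambda)$ satisfies the Euler--Jacobi relations. Let $G$ be any bundle of rank $n$, and set
\[
E_0=G(d),\qquad N=\det E_0,\qquad A=N\otimes L^{-1}.
\]
For every large $d$ there are $s\in H^0(X,E_0)$ and $g\in H^0(X,A)$ such that:
\begin{enumerate}
\item the zero scheme of $s$ is $Z\sqcup W$, with $W$ finite and reduced;
\item the divisor $D=\{g=0\}$ is smooth and connected, contains $W$, and is disjoint from $Z$;
\item $\sum_{z\in Z}\Res_{s,z}(g\omega)=\lambda(\omega)$ for all $\omega\in H^0(Z,(K_X\otimes L)|_Z)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $d$ so large that $A$ is ample, the sheaves $\cI_Z\otimes E_0$ and $\bigwedge^{n-1}E_0\otimes L^{-1}$ are globally generated, and
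\begin{equation}\label{eq:vanishing}
H^i\big(X,\textstyle\bigwedge^jE_0\otimes L^{-1}\big)=0\qquad(i>0,\ 1\le j\le n).
\end{equation}
Let $s$ be a general section of $\cI_Z\otimes E_0$. At each point of $Z$ the ideal $\cI_Z$ has $n$ generators, so the components of $s$ generate it. Outside $Z$ the zeros of $s$ are simple by Lemma~\ref{lem:bertini}. This gives (1). Put $Y=Z\sqcup W$.

The Koszul complex of $s$ resolves $\cO_Y$. After tensoring with $A$, its $j$-th term is $\bigwedge^{n-j}E_0\otimes L^{-1}$. By \eqref{eq:vanishing}, the cokernel of $H^0(X,A)\to H^0(Y,A|_Y)$ is therefore
\[
H^1(X,\cI_Y\otimes A)\cong H^n(X,L^{-1}),
\]
which has dimension $h^0(K_X\otimes L)$.

By \eqref{eq:vanishing} and Serre duality, $\bigwedge^jE_0^\vee\otimes K_X\otimes L$ has no cohomology in degrees less than $n$, for $1\le j\le n$. The Koszul complex then gives $H^0(X,\cI_Y\otimes K_X\otimes L)=0$. So the image of $H^0(X,K_X\otimes L)$ in $H^0(Y,(K_X\otimes L)|_Y)$ has dimension $h^0(K_X\otimes L)$.

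By Theorem~\ref{thm:residue}, the images of $H^0(X,A)$ and $H^0(X,K_X\otimes L)$ are orthogonal for the perfect pairing \eqref{eq:duality}. Their dimensions are complementary, so each is the annihilator of the other.

There is a unique $\bar g\in H^0(Y,A|_Y)$ with $\Res_s(\bar g\omega)=\lambda(\omega|_Z)$ for all $\omega\in H^0(Y,(K_X\otimes L)|_Y)$. It vanishes on $W$. It is a unit on $Z$, since otherwise it would annihilate a nonzero submodule, which would lie in the kernel of $\lambda$. By the Euler--Jacobi relations, $\bar g$ is orthogonal to $H^0(X,K_X\otimes L)$. Hence it lifts to a section $g$ of $A$, and (3) holds.

We may change $g$ by any section of $\cI_Y\otimes A$. This sheaf is globally generated, being a quotient of $E_0^\vee\otimes A=\bigwedge^{n-1}E_0\otimes L^{-1}$. So a general lift has nonzero differential at each point of $W$, and its divisor is smooth outside $Y$ by Lemma~\ref{lem:bertini}. This divisor is connected because it is ample.
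\end{proof}

We keep this notation, and record the local form of $s$ along $D$. At $w\in W$, choose coordinates with $D=\{x_n=0\}$. Since $w$ is a simple zero, there is a frame of $E_0$ in which
\begin{equation}\label{eq:frame}
s=x_1e_1+\dots+x_ne_n .
\end{equation}
Let
\[
\cK=\ker\big(s:E_0^\vee|_D\to\cO_D\big).
\]
On $D\setminus W$ it is a subbundle of rank $n-1$. Near $w$ it is generated by $e_n^\vee$ and the elements $x_ie_j^\vee-x_je_i^\vee$ with $i<j<n$.

\section{Lagrangian subbundles on surfaces}\label{sec:lagr}

Let $R$ be a rank two bundle on a surface, with determinant $N$. For any bundle $B$, the sum $R\oplus B\oplus(B^\vee\otimes N)$ carries the nondegenerate alternating $N$-valued form
\begin{equation}\label{eq:Phi}
\Phi\big((r,b,\beta),(r',b',\beta')\big)=r\wedge r'+\beta'(b)-\beta(b').
\end{equation}
A \emph{Lagrangian} subbundle is an isotropic subbundle of half the rank.

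That an even $c_2(R)$ makes $R$ stably Lagrangian is in line with the known description of Witt groups of surfaces; see \cite{Zib}. We need a specific $B$ and some control at finitely many points, so we give a direct construction. The square root of a line bundle used in it plays the role that a theta characteristic plays in symmetric determinantal representations of curves.

\begin{proposition}\label{prop:lagr}
Let $D$ be a smooth connected projective surface with a very ample bundle $\cO_D(1)$, and $R$ a rank two bundle with even $c_2(R)$ and determinant $N$. Let $W\subset D$ be finite, and let $v_w\in R|_w$ be a nonzero vector for each $w\in W$. Then there is an integer $e$ such that, for $B=\cO_D(-e)^{\oplus2}$, the bundle
\[
V=R\oplus B\oplus(B^\vee\otimes N)
\]
has a Lagrangian subbundle $\Lambda$ with $(v_w,0,0)\notin\Lambda|_w$ for all $w\in W$.
\end{proposition}

\begin{proof}
\emph{Step 1: a curve and a square root.} Let $M=\cO_D(m)$, with $m$ even and so large that $R^\vee\otimes M$ is globally generated and $M^2\otimes N^{-1}$ is ample. Choose two general maps $\rho,\sigma:R\to M$, and define $t\in H^0(D,M^2\otimes N^{-1})$ by
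\begin{equation}\label{eq:t}
\rho(r)\sigma(r')-\rho(r')\sigma(r)=t\cdot r\wedge r'.
\end{equation}
By Lemma~\ref{lem:bertini}, $\rho$ and $\sigma$ have no common zero, the curve $C=\{t=0\}$ is smooth, and the zero scheme $W'$ of $\sigma$ is finite and reduced. We may also assume that $\sigma(v_w)\ne0$ for all $w\in W$. The curve $C$ is connected because it is ample, and it contains $W'$. The number of points of $W'$ is $c_2(R^\vee(m))$, which is even.

Along $C$ the map $(\rho,\sigma):R\to M^{\oplus2}$ has constant rank one. So there are a surjection $\kappa:R|_C\to J$ onto a line bundle, and sections $\rho_0,\sigma_0$ of $J^{-1}\otimes M|_C$ with no common zero, such that
\[
\rho|_C=\rho_0\kappa,\qquad\sigma|_C=\sigma_0\kappa .
\]
The divisor of $\sigma_0$ is $W'$. Thus $J^{-1}\otimes M|_C$ has even degree. Since the Jacobian of $C$ is a divisible group, we can write $J^{-1}\otimes M|_C=\vartheta^2$ for a line bundle $\vartheta$. For each $p\in W'$, choose $\varepsilon_p\in\vartheta|_p$ with $\varepsilon_p^2=\rho_0(p)$. Note that $\varepsilon_p\ne0$.

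\smallskip
\emph{Step 2: a symmetric form.} Take $e$ so large that $(M|_C\otimes\vartheta)(e)$ is globally generated, the restriction $H^0(D,M(e))\to H^0(W',M(e)|_{W'})$ is onto, and $H^1(D,N(2e))=0$. Let $B=\cO_D(-e)^{\oplus2}$. By the first two conditions, we can choose a surjection $\chi:B|_C\to M|_C\otimes\vartheta$, and then a map $\psi:B\to M$ on $D$, such that
\[
\chi(p)=\varepsilon_p\,\psi(p)\qquad\text{for all }p\in W'.
\]
In particular $\psi(p)\ne0$ for $p\in W'$.

The symmetric form $\rho_0\psi(b)\psi(b')-\chi(b)\chi(b')$ on $B|_C$ takes values in $M^2\otimes\vartheta^2$ and vanishes at the points of $W'$. Hence it is divisible by $\sigma_0$:
\begin{equation}\label{eq:S}
\rho_0\,\psi(b)\psi(b')-\chi(b)\chi(b')=\sigma_0\,S(b,b')\qquad\text{on }C,
\end{equation}
where $S$ is a symmetric form with values in $M^2$. The obstruction to extending $S$ from $C$ to $D$ lies in
\[
H^1\big(D,\operatorname{Sym}^2B^\vee\otimes M^2(-C)\big)=H^1(D,N(2e))^{\oplus3}=0.
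\]
We fix a symmetric extension and call it $S$ again.

\smallskip
\emph{Step 3: a map of constant rank along $C$.} Since $\sigma$ and $\psi$ have no common zero,
\[
H=\{(r,b)\in R\oplus B:\ \sigma(r)=\psi(b)\}
\]
is a subbundle of rank three. Define
\[
\Theta:H\to B^\vee\otimes M^2,\qquad\Theta(r,b)=\rho(r)\,\psi-S(b,\cdot).
\]
On $C$ we have $\sigma_0\rho=\rho_0\sigma$, so \eqref{eq:S} gives
\[
\sigma_0\,\Theta(r,b)=\rho_0\big(\sigma(r)-\psi(b)\big)\psi+\chi(b)\,\chi=\chi(b)\,\chi .
\]
At a point of $C\setminus W'$ the projection $H\to B$ is onto and $\chi\ne0$, so $\Theta$ has rank one there. By continuity its rank is at most one on all of $C$. At $p\in W'$, the fiber $H|_p$ contains $(r,0)$ for every $r\in R|_p$, and $\Theta(r,0)=\rho(r)\psi(p)$ is nonzero for some $r$. Hence $\Theta$ has rank exactly one at every point of $C$.

\smallskip
\emph{Step 4: the Lagrangian.} Consider the subsheaf
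\[
\Lambda=\{(u,\beta)\in H\oplus(B^\vee\otimes N):\ \Theta(u)=t\beta\}\subset V.
\]
Outside $C$ it is the graph of $\Theta/t$. Near a point of $C$, Step 3 allows us to choose frames in which
\[
\Theta=\begin{pmatrix}1&0&0\\0&t\tau_2&t\tau_3\end{pmatrix}
\]
with regular functions $\tau_2,\tau_3$. There $\Lambda$ is given by $u_1=t\beta_1$ and $\beta_2=\tau_2u_2+\tau_3u_3$. So $\Lambda$ is a subbundle of rank three everywhere.

Let $(r,b,\beta)$ and $(r',b',\beta')$ be local sections of $\Lambda$. The symmetry of $S$ and \eqref{eq:t} give
\[
t\big(\beta(b')-\beta'(b)\big)=\rho(r)\psi(b')-\rho(r')\psi(b)=\rho(r)\sigma(r')-\rho(r')\sigma(r)=t\cdot r\wedge r'.
\]
Thus $\Phi$ vanishes on $\Lambda$. Finally, $\sigma(v_w)\ne0$ implies $(v_w,0)\notin H|_w$, and so $(v_w,0,0)\notin\Lambda|_w$.
\end{proof}

\section{Alternating models and their reduction}\label{sec:reduction}

In this section $X$ is a threefold. A rank three bundle with a section $s$ carries the alternating form $(u,v)\mapsto s\wedge u\wedge v$. We enlarge the class of such objects by allowing nondegenerate orthogonal summands, locally on $X$. The result is a Pfaffian presentation of $Z$, as in \cite{Okonek,Walter}, which also remembers the weight.

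\begin{definition}\label{def:model}
An \emph{alternating model} of $(Z,\lambda)$ is a vector bundle $F$ of odd rank $k\ge3$, with an alternating $L$-valued form $\Phi$ and a section $s$ such that $\Phi(s,\cdot)=0$, subject to two conditions.
\begin{enumerate}
\item[(a)] On $X\setminus Z$, the section $s$ is nowhere zero and $\Phi$ is nondegenerate on $F/\cO s$.
\item[(b)] Near each $z\in Z$ there is an orthogonal decomposition $F=E_z\oplus F_z$, where $\Phi$ is nondegenerate on $F_z$, and $E_z$ has rank three and contains $s$. Moreover $\Phi(u,v)=\iota_z(s\wedge u\wedge v)$ on $E_z$, for an isomorphism $\iota_z:\det E_z\to L$ such that $(E_z,\iota_z,s)$ realizes $(Z,\lambda)$ near $z$.
\end{enumerate}
\end{definition}

The reduction in the next proof is the one that produces the null correlation bundle from a trivial symplectic bundle; see \cite{OSS}. It is useful here because the equation $\Phi(a,a)=0$ holds for every section $a$. This lets us lower the rank by two with a single general choice.

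\begin{proposition}\label{prop:reduction}
If $(Z,\lambda)$ has an alternating model, then it is realizable.
\end{proposition}

\begin{proof}
We use induction on the rank $k$. Suppose that $k=3$. On $X\setminus Z$, both $\Phi$ and $s\wedge\cdot\wedge\cdot$ are nondegenerate alternating forms on the rank two bundle $F/\cO s$. So there is a unique isomorphism $\iota:\det F\to L$ on $X\setminus Z$ with $\Phi(u,v)=\iota(s\wedge u\wedge v)$. By uniqueness it agrees with $\iota_z$ near each $z\in Z$. Hence $\iota$ extends to $X$, and $(F,\iota,s)$ realizes $(Z,\lambda)$.

Now let $k\ge5$. Choose $m$ with $F(m)$ globally generated, and let $a$ be a general section of $F(m)$. On $X\setminus Z$ the bundle $F/\cO s$ has rank $k-1>3$, so the image of $a$ in its twist is nowhere zero. At each $z\in Z$, the component of $a$ in the twist of $F_z|_z$ is nonzero. Therefore $\Phi(a,\cdot):F\to L(m)$ is surjective everywhere.

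Its kernel $a^\perp$ is a subbundle. It contains $s$ and the line subbundle $\langle a\rangle\cong\cO_X(-m)$. The quotient
\[
F_1=a^\perp/\langle a\rangle
\]
has rank $k-2$, and it inherits a section and an alternating $L$-valued form. We claim that it is an alternating model.

Work locally, with $L$ and $\cO_X(m)$ trivialized, and choose a section $b$ of $F$ with $\Phi(a,b)=1$. Then $F$ is the orthogonal sum of the nondegenerate plane $\langle a,b\rangle$ and of $a^\perp\cap b^\perp$, and the latter contains $s$. The natural maps
\begin{equation}\label{eq:ab}
a^\perp/\langle a\rangle\longleftarrow a^\perp\cap b^\perp\longrightarrow b^\perp/\langle b\rangle
\end{equation}
are isomorphisms that preserve the forms and the sections. The left one gives condition (a) for $F_1$.

Near $z\in Z$ we can choose $b$ in $F_z$, because $\Phi$ is nondegenerate on $F_z$ and $a$ has a nonzero component there. Then \eqref{eq:ab} identifies $F_1$ with the orthogonal sum
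\[
E_z\oplus\big((b^\perp\cap F_z)/\langle b\rangle\big).
\]
The second summand is nondegenerate, and the first one is unchanged, together with $s$ and $\iota_z$. This is condition (b).
\end{proof}

\begin{remark}
For $X=\P^3$, the Pfaffian resolutions of \cite[Theorem 7.2]{EPW} give another route to the hypothesis of Proposition~\ref{prop:reduction}.
\end{remark}

\section{The proofs of the main results}\label{sec:proofs}

\subsection{Proofs of the two theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume i). The Euler--Jacobi relations hold by Theorem~\ref{thm:residue}. By Lemma~\ref{lem:chern}(1),
\[
\deg Z=c_3(E)\equiv c_2(E)\cdot(K_X+L)\pmod2 .
\]
Since $c_2(E)$ is an integer combination of classes of curves, ii) follows.

Assume now ii). We construct an alternating model of rank seven.

\smallskip
\emph{Step 1: the initial section.} There is a rank three bundle $G$ with
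\begin{equation}\label{eq:G}
c_2(G)\cdot(K_X+L)\equiv\deg Z\pmod 2 .
\end{equation}
Indeed, take $G$ trivial if $\deg Z$ is even, and use Lemma~\ref{lem:chern}(2) otherwise. Apply Proposition~\ref{prop:link} with $d$ even, and let $E_0,N,A,s,g,W,D$ be as there. Then \eqref{eq:G} holds for $E_0$ as well.

\smallskip
\emph{Step 2: a rank two bundle on $D$.} Near $w\in W$, the sheaf $\cK$ of Section~\ref{sec:link} is free on $x_1e_2^\vee-x_2e_1^\vee$ and $e_3^\vee$. So $\cK$ is a rank two bundle on $D$. Let $R=\cK^\vee$. Near $w$, the natural map $j:E_0|_D\to R$ is
\[
j(r_1e_1+r_2e_2+r_3e_3)=(x_1r_2-x_2r_1,\ r_3).
\]
Hence there is an exact sequence
\begin{equation}\label{eq:R}
0\to\cO_D\xrightarrow{\ s\ }E_0|_D\xrightarrow{\ j\ }R\to\cO_W\to0 ,
\end{equation}
and the image of $j$ on the fiber at $w$ is spanned by $v_w=j(e_3)(w)\ne0$. The induced isomorphism $\det R\cong N|_D$ on $D\setminus W$ extends over the finite set $W$, and under it
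\[
j(r)\wedge j(r')=s\wedge r\wedge r'.
\]

We check that $c_2(R)$ is even. By \eqref{eq:R}, $c_2(R)=c_2(E_0)\cdot D-\deg W$. Also $D$ has class $c_1(E_0)-L$, and $\deg W=c_3(E_0)-\deg Z$. Using Lemma~\ref{lem:chern}(1) and \eqref{eq:G}, we get
\begin{align*}
c_2(R)&=c_2(E_0)\cdot(c_1(E_0)-L)-c_3(E_0)+\deg Z\\
&\equiv c_2(E_0)\cdot(K_X+L)+\deg Z\equiv0\pmod2 .
\end{align*}
So Proposition~\ref{prop:lagr} applies to $R$ and the vectors $v_w$. It gives an integer $e$ and a Lagrangian subbundle $\Lambda\subset V$ on $D$.

\smallskip
\emph{Step 3: an elementary transformation.} On $X$, put $B=\cO_X(-e)^{\oplus2}$ and
\[
F=E_0\oplus B\oplus(B^\vee\otimes N),\qquad\det F=N^3 .
\]
Give $F$ the $N$-valued form $\Phi$ defined as in \eqref{eq:Phi}, with $s\wedge r\wedge r'$ in place of $r\wedge r'$. The map $j\oplus\mathrm{id}\oplus\mathrm{id}:F|_D\to V$ preserves the forms. Let $q:F\to V/\Lambda$ be the induced map.

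The map $q$ is surjective. This is clear on $D\setminus W$. At $w\in W$, the image of $F|_w$ in $V|_w$ is the hyperplane orthogonal to $(v_w,0,0)$. This hyperplane does not contain $\Lambda|_w$, because $\Lambda|_w$ is its own orthogonal and does not contain $(v_w,0,0)$.

Since $V/\Lambda$ has rank three, $F'=\ker q$ is a vector bundle with
\[
\det F'=N^3\otimes A^{-3}=L^3 .
\]
It contains $s$, as $j(s)=0$. Since $\Lambda$ is isotropic, the restriction of $\Phi$ to $F'$ vanishes along $D$. Therefore $\Phi'=\Phi/g$ is a regular alternating form on $F'$ with values in $N\otimes A^{-1}=L$, and $\Phi'(s,\cdot)=0$.

\smallskip
\emph{Step 4: $(F',\Phi',s)$ is an alternating model.} At $w\in W$ we have $q(e_3)(w)\ne0$, again because $(v_w,0,0)\notin\Lambda|_w$. By \eqref{eq:frame} and Lemma~\ref{lem:elem}, $s$ does not vanish at $w$ as a section of $F'$. So $s$ is nowhere zero on $X\setminus Z$, and there $F'/\cO s$ is a rank six bundle with determinant $L^3$.

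The Pfaffian of $\Phi'$ on this bundle is a section of $L^{-3}\otimes L^3$, that is, a regular function on $X\setminus Z$. It extends to $X$ because $Z$ is finite, so it is constant. Outside $D\cup Z$ we have $F'=F$, and $\Phi$ is nondegenerate on $F/\cO s$. Hence the constant is not zero, which proves condition (a).

Near $z\in Z$ we have $F'=F$ and $g$ is a unit. Take $E_z=E_0$, $F_z=B\oplus(B^\vee\otimes N)$, and let $\iota_z:N\to L$ be division by $g$. Under $\iota_z$, a section $\omega$ of $K_X\otimes L$ corresponds to the section $g\omega$ of $K_X\otimes N$. So condition (b) follows from items (1) and (3) of Proposition~\ref{prop:link}.

By Proposition~\ref{prop:reduction}, $(Z,\lambda)$ is realizable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
Assume ii). Every section of $K_X\otimes L$ pulls back to a section of $K_{\widetilde X}\otimes(\pi^*L)(\Xi)$. So i) follows from Theorem~\ref{thm:residue} on $\widetilde X$.

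Assume i), and apply Proposition~\ref{prop:link} with $G$ trivial. Let $M=\cO_D(m)$ be such that $\cK\otimes M$ is globally generated. A general section of $\cK\otimes M$ is a map $\sigma:E_0|_D\to M$ with $\sigma(s)=0$. In the frame \eqref{eq:frame} we have $\sigma(e_n)(w)\ne0$ for each $w\in W$, since $e_n^\vee$ is a local section of $\cK$. On $D\setminus W$ the bundle $\cK$ has rank $\dim D$. So the zero scheme $W'$ of $\sigma$ is finite, reduced and disjoint from $W$.

Let $\pi:\widetilde X\to X$ be the blow-up of $W'$. The strict transform $\widetilde D=\pi^*D-\Xi$ is the blow-up of $D$ at $W'$, and it is smooth. Thus $\sigma$ induces a surjection
\[
q:\pi^*E_0\to(\pi^*M)(-\Xi)|_{\widetilde D}.
\]
Its kernel $E$ is a rank $n$ bundle, and division by $g$ gives
\[
\det E=(\pi^*N)(-\widetilde D)\cong(\pi^*L)(\Xi).
\]
The pullback of $s$ is a section of $E$. It does not vanish at the points of $W$, by Lemma~\ref{lem:elem}. Hence its zero scheme is $Z$. Its residue is $\lambda$ by Proposition~\ref{prop:link}(3).
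\end{proof}

\begin{remark}
For $n=3$ it is enough to blow up one point, chosen arbitrarily outside $Z$. Indeed, $K_{\widetilde X}\otimes(\pi^*L)(\Xi)=\pi^*(K_X\otimes L)(3\Xi)$ has the same sections as $K_X\otimes L$, and it has degree $-3$ on a line in $\Xi$. So Theorem~\ref{thm:main} applies on $\widetilde X$.
\end{remark}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:toric}]
Write $X=X'_P$, and let $Z\subset T$ be the scheme defined by $\bff$. The sections of $K_X\otimes L_P$ are the forms $h\,\frac{dt_1}{t_1}\wedge\frac{dt_2}{t_2}\wedge\frac{dt_3}{t_3}$ with $h$ supported in $P^\circ$; see \cite{CLS}. By local duality, $\Res^T_\bff$ is a weight on $Z$. Condition i) says that it satisfies the Euler--Jacobi relations. So ii) implies i) by Theorem~\ref{thm:residue}.

Conversely, let $\gamma$ be a fiber of the exceptional divisor of the blow-up that defines $X$. Then $K_X\cdot\gamma=-1$ and $L_P\cdot\gamma=0$. If i) holds, Theorem~\ref{thm:main} gives a pair $(E,s)$ realizing $(Z,\Res^T_\bff)$. Vector bundles on $T$ are trivial \cite{Swan}. After rescaling one vector of a frame of $E|_T$ by a unit, the determinant of the frame is the standard trivialization of $L_P$. The components of $s$ in this frame form the required system.
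\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:CB}]
(1) Since $Z$ is Gorenstein, the module $H^0(Z,(K_X\otimes L)|_Z)$ has exactly one minimal nonzero submodule $\ell_z$ at each point $z$, and $\ell_z$ is a line. These lines correspond to the subschemes of degree $\deg Z-1$. A linear form is a weight if and only if it is nonzero on every $\ell_z$.

The Cayley--Bacharach property says that no $\ell_z$ lies in the image of $H^0(X,K_X\otimes L)$. This holds if and only if some linear form vanishes on that image and on no $\ell_z$, that is, if and only if some weight satisfies the Euler--Jacobi relations. Now apply Theorem~\ref{thm:main}.

(2) Necessity follows from (1). For sufficiency, let $\Delta$ be a divisor having odd degree on some curve, or let $\Delta=0$ if $\deg Z$ is even. Choose $L$ with $K_X\otimes L=\cO_X(\Delta)\otimes\cO_X(-2m)$ and $m$ large. This bundle has no sections, so (1) applies.
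\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:abelian}]
An abelian variety has the diagonal property if and only if the origin is the zero scheme of a section of a bundle of rank $\dim X$. To see this, restrict to $X\times\{0\}$ in one direction, and pull back by $(x,y)\mapsto x-y$ in the other. So the first assertion follows from Corollary~\ref{cor:CB}(2).

Let $\theta$ be a polarization of odd degree. Then $\theta=p^*\theta_0$, where $p$ is an isogeny of odd degree onto a principally polarized threefold $(X_0,\theta_0)$. The latter is a Jacobian or a product of Jacobians \cite{OU}. So $\theta_0^2/2$ is the class of a $1$-cycle $\gamma_0$, and $\theta\cdot p^*\gamma_0=3\deg p$ is odd.

Finally, suppose that the N\'eron--Severi group is generated by a polarization $\theta$, of type $(1,\delta_2,\delta_3)$ with $\delta_2\mid\delta_3$. By the hard Lefschetz theorem, the class of every curve is a rational multiple of $\theta^2$. Expanding $\theta$ in a symplectic basis shows that $\theta^2/(2\delta_2)$ is an indivisible integral class, and its product with $\theta$ is $3\delta_3$. So an odd intersection number forces $\delta_3$ to be odd. Then the degree $\delta_2\delta_3$ of $\theta$ is odd as well.
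\end{proof}

\section{Open questions}\label{sec:open}

The blow-up in Theorem~\ref{thm:blowup} cannot be omitted in any odd dimension $n\ge3$. On $\P^n$ with $n$ odd, the Steenrod square $Sq^2$ vanishes on $H^{2n-2}(\P^n,\Z/2)$. Wu's formula $Sq^2c_{n-1}=c_1c_{n-1}+(n-2)c_n$ then gives $c_n\equiv c_1c_{n-1}\pmod2$. So Example~\ref{ex:three} works there with $L=\cO(n+1)$. This suggests the following general statement.

\begin{question}
Suppose that $(Z,\lambda)$ satisfies the Euler--Jacobi relations, and that some class in $K_0(X)$ has rank $n$, determinant $L$ and top Chern class $[Z]$. Is $(Z,\lambda)$ realizable?
\end{question}

The answer is yes for $n=2$ by \cite{GH,Cat}. It is yes for $n=3$ by Theorem~\ref{thm:main}, since Lemma~\ref{lem:chern}(1) holds for classes in $K_0(X)$. Our proof stops there because it uses the symplectic form on $E_0/\cO s$, which is automatic only in rank two.

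\begin{question}
What is the analogue of Theorem~\ref{thm:main} over $\R$? The proof of Proposition~\ref{prop:lagr} takes square roots, so one expects conditions on the signs of the weights at the real points.
\end{question}

\begin{question}
The bundles that we construct involve very large twists. For a given pair $(Z,\lambda)$ on a threefold, which classes $c_2(E)$ occur, and when can $E$ be chosen stable?
\end{question}

\begin{thebibliography}{99}

\bibitem{Cat} F. Catanese, \emph{Footnotes to a theorem of I. Reider}, Algebraic Geometry (L'Aquila, 1988), Lecture Notes in Math. 1417, Springer, 1990, 67--74.

\bibitem{CD} E. Cattani and A. Dickenstein, \emph{A global view of residues in the torus}, J. Pure Appl. Algebra 117/118 (1997), 119--144.

\bibitem{CLS} D. Cox, J. Little and H. Schenck, \emph{Toric Varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

\bibitem{DD} C. D'Andrea and A. Dickenstein, \emph{Toric Euler-Jacobi vanishing theorem and zeros at infinity}, arXiv:2601.13977.

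\bibitem{Debarre} O. Debarre, \emph{The diagonal property for abelian varieties}, Curves and Abelian Varieties, Contemp. Math. 465, Amer. Math. Soc., 2008, 45--50.

\bibitem{EL} L. Ein and R. Lazarsfeld, \emph{Cayley-Bacharach theorems with excess vanishing}, arXiv:1909.08493.

\bibitem{EPW} D. Eisenbud, S. Popescu and C. Walter, \emph{Lagrangian subbundles and codimension 3 subcanonical subschemes}, Duke Math. J. 107 (2001), 427--467.

\bibitem{GH} P. Griffiths and J. Harris, \emph{Residues and zero-cycles on algebraic varieties}, Ann. of Math. 108 (1978), 461--505.

\bibitem{PAG} P. Griffiths and J. Harris, \emph{Principles of Algebraic Geometry}, Wiley, 1978.

\bibitem{Jacobi} C. G. J. Jacobi, \emph{Theoremata nova algebraica circa systema duarum aequationum inter duas variabiles propositarum}, J. Reine Angew. Math. 14 (1835), 281--288.

\bibitem{Kho} A. G. Khovanskii, \emph{Newton polyhedra and the Euler--Jacobi formula}, Russian Math. Surveys 33:6 (1978), 237--238.

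\bibitem{Kreuzer} M. Kreuzer, \emph{On 0-dimensional complete intersections}, Math. Ann. 292 (1992), 43--58.

\bibitem{Murthy} M. P. Murthy, \emph{Zero cycles and projective modules}, Ann. of Math. 140 (1994), 405--434.

\bibitem{Okonek} C. Okonek, \emph{Notes on varieties of codimension 3 in $\P^N$}, Manuscripta Math. 84 (1994), 421--442.

\bibitem{OSS} C. Okonek, M. Schneider and H. Spindler, \emph{Vector Bundles on Complex Projective Spaces}, Progr. Math. 3, Birkh\"auser, 1980.

\bibitem{OU} F. Oort and K. Ueno, \emph{Principally polarized abelian varieties of dimension two or three are Jacobian varieties}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 20 (1973), 377--381.

\bibitem{PS} C. Peskine and L. Szpiro, \emph{Liaison des vari\'et\'es alg\'ebriques I}, Invent. Math. 26 (1974), 271--302.

\bibitem{PSP} P. Pragacz, V. Srinivas and V. Pati, \emph{Diagonal subschemes and vector bundles}, Pure Appl. Math. Q. 4 (2008), 1233--1278.

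\bibitem{Reider} I. Reider, \emph{Vector bundles of rank 2 and linear systems on algebraic surfaces}, Ann. of Math. 127 (1988), 309--316.

\bibitem{Swan} R. G. Swan, \emph{Projective modules over Laurent polynomial rings}, Trans. Amer. Math. Soc. 237 (1978), 111--120.

\bibitem{Walter} C. Walter, \emph{Pfaffian subschemes}, J. Algebraic Geom. 5 (1996), 671--704.

\bibitem{Zib} M. Zibrowius, \emph{Witt groups of curves and surfaces}, Math. Z. 278 (2014), 191--227.

\end{thebibliography}

\end{document}
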